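\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\H{\mathcal{H}}
\def\II{\mathrm{II}}
\def\eps{\varepsilon}
\def\kap{\varkappa}
\def\supp{\operatorname{supp}}
\def\dist{\operatorname{dist}}
\def\tr{\operatorname{tr}}

\begin{document}

\title{The structure of symmetric measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A measure in $\R^d$ is symmetric if each point of its support is the centre of mass of every ball around that point. Mattila described the continuous symmetric measures in the plane. Without any assumption on density or growth, we prove that every symmetric measure in $\R^d$ is a locally finite sum of multiples of the volume measures of disjoint analytic minimal submanifolds of constant scalar curvature. We then extend Mattila's description to $\R^3$ and $\R^4$: there a symmetric measure is the product of the Lebesgue measure on a subspace and a discrete symmetric measure. The same holds in every dimension if the measure grows no faster than $r^{\beta}$ for some $\beta<5$.
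\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $d\geq1$. A measure $\mu$ in $\R^d$ is called \textit{symmetric} if
\begin{equation}\label{sym}
\int_{B(x,r)}(y-x)\,d\mu(y)=0\quad\text{for every }x\in\supp(\mu)\text{ and }r>0.
\end{equation}
For a reflectionless measure of the Riesz transform, in the sense of Jaye and Nazarov \cite{JN1}, the kernel cancels after summation over all scales. Condition (\ref{sym}) asks for cancellation on each scale separately. Symmetric measures appear as the tangent measures in the study of principal values \cite{Mat1,MP}, and their structure is named as an open problem in the introduction of \cite{JN1}; see also \cite[Chapter 14]{Mat2}.

Lattices, families of equally spaced parallel planes, and the Lebesgue measure are all symmetric. These examples are of the following form.

\begin{defn}
A measure $\mu$ \textit{splits} if $\mu=m_V\times\nu$, where $m_V$ is the Lebesgue measure on a linear subspace $V$, and $\nu$ is a symmetric measure on $V^{\perp}$ with discrete support.
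\end{defn}

By the Fubini theorem, every measure that splits is symmetric. The problem is whether there are any others.

\subsection{The Main Results}
The first theorem holds in every dimension.

\begin{thm}\label{structure}
Let $\mu$ be a non-zero symmetric measure in $\R^d$. The connected components $\Gamma$ of $\supp(\mu)$ form a locally finite family, and each of them is a real analytic submanifold of $\R^d$ without boundary. Each $\Gamma$ is minimal and has constant scalar curvature, and
$$\mu=\sum_{\Gamma}c_{\Gamma}\,\H^{\dim\Gamma}|_{\Gamma}$$
with constants $c_{\Gamma}>0$.
\end{thm}

We call these components the \textit{leaves} of $\mu$. Isolated points count as leaves of dimension $0$.

\begin{thm}\label{split}
A non-zero symmetric measure in $\R^d$ splits in each of the following cases:

(i) every leaf has dimension at most $2$;

(ii) some leaf has dimension at most $1$;

(iii) some leaf has dimension at least $d-1$.
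\end{thm}

For $d\leq4$, one of (i) and (iii) always holds. This leads to the classification.

\begin{thm}\label{class}
Let $\mu$ be a non-zero symmetric measure in $\R^d$. Suppose that either $d\leq4$, or $\mu(B(0,r))=O(r^{\beta})$ as $r\to\infty$ for some $\beta<5$. Then $\mu$ splits.
\end{thm}

Thus in $\R^3$ and $\R^4$ the continuous symmetric measures are completely described in terms of discrete ones of lower dimension, as in Mattila's planar theorem. For instance, there are no symmetric measures on triply periodic minimal surfaces, or on packings of skew lines.

\subsection{Description of Contents}
Section \ref{growthsec} shows that a symmetric measure has polynomial growth, so its Gaussian potential is real analytic. In Section \ref{leafsec} we prove Theorem \ref{structure}. Singular points are excluded by bounding the kernel of the Hessian of this potential in terms of the trace of a covariance matrix. Section \ref{lowsec} treats leaves of small dimension. Hypersurfaces are treated in Section \ref{hypsec} by means of the \textit{Boundary Layer Lemma}, which recovers the principal curvatures from an overdetermined boundary value problem.

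We fall short of the natural goals in two respects. First, for $d\geq5$ we do not decide whether a leaf of dimension between $3$ and $d-2$ can be curved, and we do not classify the discrete symmetric measures. Second, the arguments use the cancellation on every scale. They do not answer the rigidity question for reflectionless measures of the Riesz transform posed in \cite[Section 1.3]{JN2}, nor do they settle the Mateu--Prat--Verdera conjecture discussed there.

\medskip

Let us indicate what is owed to earlier work. The planar case of Theorem \ref{class} is due to Mattila \cite{Mat1}. In higher dimensions, Mattila and Preiss \cite{MP} proved flatness under two-sided density bounds. Related measures, symmetric with respect to one fixed kernel, were studied by Jaye, Nazarov and Tolsa \cite{JNT}. The recently announced solution of the David--Semmes problem in higher codimension \cite{OA} also assumes two-sided density bounds. These bounds exclude the periodic configurations that we have to deal with.

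The use of Gaussian integrals and their analytic zero sets comes from Mattila--Preiss \cite{MP} and Kirchheim--Preiss \cite{KiP}, and we claim no novelty for the preliminaries of Section \ref{growthsec}. Expansions like (\ref{expand}) occur in Kowalski--Preiss \cite{KoP}. Lemma \ref{surface} is classical (see Bryant \cite{Br}), and its proof is Calabi's rank argument \cite{Ca}. The idea of reading curvatures from a boundary layer is familiar from the work of Magnanini and Sakaguchi \cite{MS}. Savo \cite{Sa} showed that a related overdetermined heat problem forces a boundary to be isoparametric.

\section{Notation}

All measures are non-negative, Borel and locally finite, unless they are called signed. Balls are open, $\H^n$ is the $n$-dimensional Hausdorff measure, and $\omega_n$ is the volume of the unit ball of $\R^n$ (with $\omega_0=1$). Throughout, $\mu$ is a non-zero symmetric measure and $E=\supp(\mu)$. The constants $C$ and $c$ may depend on $\mu$.

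Condition (\ref{sym}) says that the image of the vector measure $(y-x)\,d\mu(y)$ under the map $y\mapsto|y-x|$ is zero. Therefore
\begin{equation}\label{radial}
\int_{\R^d}(y-x)\varphi(|y-x|)\,d\mu(y)=0\qquad(x\in E)
\end{equation}
for every Borel function $\varphi$ for which the integral converges absolutely. When $\varphi$ is continuous and compactly supported, the left side is continuous in $x$. So it makes no difference if (\ref{sym}) is only required for $\mu$-almost every $x$, or if $y-x$ is replaced by $\frac{y-x}{|y-x|}$, as in \cite{JN1}.

For a submanifold, $\II$ is the second fundamental form and $H=\tr\II$ is the mean curvature vector. By the Gauss equation, the scalar curvature equals $|H|^2-|\II|^2$. The submanifold is minimal if $H=0$. In that case the coordinate functions are harmonic on it.

\section{Growth and the Gaussian potential}\label{growthsec}

\begin{lem}\label{growth}
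There are constants $C$ and $N$ such that $\mu(B(0,r))\leq Cr^N$ for all $r\geq1$.
\end{lem}

The idea is that two balls of the same large radius centred on $E$ can differ only by a small part of their mass.

\begin{proof}
We may assume that $E$ has more than one point. After translating and passing to the span of $E$, we may also assume that $E$ contains $a_0=0$ and a basis $a_1,\dots,a_d$ of $\R^d$.

For $a,b\in E$, consider the affine function $h(y)=\frac12(|y-a|^2-|y-b|^2)$. By (\ref{sym}), its mean over $B(b,r)$ is $h(b)=\frac12|a-b|^2$, and its mean over $B(a,r)$ is $h(a)=-\frac12|a-b|^2$. Now $h>0$ on $B(b,r)\setminus B(a,r)$ and $h<0$ on $B(a,r)\setminus B(b,r)$. Subtracting the two integrals gives
\begin{equation}\label{twoballs}
\int_{B(a,r)\triangle B(b,r)}|h|\,d\mu=\frac{|a-b|^2}{2}\bigl[\mu(B(a,r))+\mu(B(b,r))\bigr].
\end{equation}

Put $m(y)=\min_i|y-a_i|$ and $M(y)=\max_i|y-a_i|$. Since $a_1,\dots,a_d$ is a basis, for large $|y|$ we have $M(y)^2-m(y)^2\geq c|y|$. Hence $M(y)-m(y)\geq c_1$ for large $|y|$, with some $c_1>0$.

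Let $U_r=\{m<r\}$ and $I_r=\{M<r\}$, with $r$ large. A point $y\in U_r\setminus I_r$ belongs to $B(a_i,r)\triangle B(a_j,r)$, where $a_i$ and $a_j$ realize $m(y)$ and $M(y)$. The function $h$ of this pair satisfies $|h(y)|\geq cr$. Summing (\ref{twoballs}) over the pairs yields
$$\mu(U_r)-\mu(I_r)\leq\frac Cr\,\mu(U_r).$$
But $I_{r+c_1}\subset U_r$, so $\mu(I_{r+c_1})\leq(1+\frac{2C}r)\mu(I_r)$ for all large $r$. Iteration gives $\mu(I_r)\leq Cr^N$. As $I_r\supset B(0,r-C)$, the lemma follows.
\end{proof}

We can now define the \textit{Gaussian potential}
$$G(x,t)=\int_{\R^d}e^{-|x-y|^2/2t}\,d\mu(y),\qquad x\in\R^d,\ t>0.$$
By Lemma \ref{growth}, $G$ extends holomorphically to $\mathbb{C}^d\times\{\Re t>0\}$. The uniqueness theorem for the Laplace transform gives two facts, valid for any measure of polynomial growth:

-- $\nabla_xG(x,t)=0$ for all $t$ if and only if (\ref{sym}) holds at $x$ for all $r$;

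-- $G(x,\cdot)=G(x',\cdot)$ if and only if $\mu(B(x,r))=\mu(B(x',r))$ for all $r$.

\begin{lem}\label{span}
If $\mu(B(0,r))=O(r^{\beta})$ as $r\to\infty$, then the affine span of $E$ has dimension at most $\beta$.
\end{lem}

\begin{proof}
Assume that $0\in E$. Put $g(t)=G(0,t)$ and $n(t)=2tg'(t)/g(t)\geq0$. Since $g(t)\leq Ct^{\beta/2}$ for $t\geq1$, we have $\int_1^Tn(t)\frac{dt}t\leq\beta\log T+C$.

Fix $\eps>0$. By Chebyshev's inequality, the set where $n(t)>\beta+\eps$ has upper logarithmic density at most $\frac{\beta}{\beta+\eps}$. The set where $g(2t)>Mg(t)$ has upper logarithmic density at most $\frac{\beta\log2}{2\log M}$. Thus, if $M$ is large enough, there is a sequence $t_j\to\infty$ that avoids both sets.

Let $\sigma_j$ be the image of the probability measure $g(t_j)^{-1}e^{-|y|^2/2t_j}\,d\mu(y)$ under the map $y\mapsto y/\sqrt{t_j}$. Then
$$\int|u|^2\,d\sigma_j=n(t_j)\leq\beta+\eps\qquad\text{and}\qquad\int e^{|u|^2/4}\,d\sigma_j\leq M.$$
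Passing to a subsequence, we may assume that $\int u\otimes u\,d\sigma_j$ converges to a matrix $S\geq0$ with $\tr S\leq\beta+\eps$. For $a\in E$, apply (\ref{radial}) at $a$ and at $0$ and subtract. This gives
$$\int u\,\sqrt{t_j}\,\bigl(e^{a\cdot u/\sqrt{t_j}}-1\bigr)\,d\sigma_j(u)=a\int e^{a\cdot u/\sqrt{t_j}}\,d\sigma_j(u).$$
The uniform exponential moment allows us to let $j\to\infty$, and we get $Sa=a$. So $S$ is the identity on the span of $E$, whose dimension is therefore at most $\beta+\eps$.
\end{proof}

\section{The leaves}\label{leafsec}

This section contains the proof of Theorem \ref{structure}. We need one fact from real analytic geometry (see \cite[Section 2]{BM}): \textit{every point has a neighbourhood in which the zero set of a given real analytic function is a finite union of connected embedded analytic submanifolds.}

Consider the real analytic function
$$F(x)=\int_1^2|\nabla_xG(x,t)|^2\,dt,$$
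and let $Z$ be its zero set. By analyticity in $t$, we have $\nabla_xG(x,t)=0$ for all $x\in Z$ and $t>0$. Also $E\subset Z$.

\begin{lem}\label{components}
The components of $Z$ are relatively open in $Z$, and $E$ is a union of some of them. For each component $\Gamma$, the function
$$f_{\Gamma}(r)=\mu(B(x,r))$$
does not depend on $x\in\Gamma$.
\end{lem}

\begin{proof}
Fix $z\in Z$, and write $Z$ near $z$ as a finite union of connected submanifolds. Let $W$ be the union of those that have $z$ in their closure. Then $W$ is connected and contains a neighbourhood of $z$ in $Z$. So the components of $Z$ are relatively open.

On each of these submanifolds $G(\cdot,t)$ has zero gradient, so it is constant there. By continuity it equals $G(z,t)$ on $W$. Hence $G(\cdot,t)$ is locally constant on $Z$, and so is constant on each component. This gives the statement about $f_{\Gamma}$. Finally, a point $x\in\Gamma$ lies in $E$ if and only if $f_{\Gamma}(r)>0$ for all $r>0$, and this condition does not involve $x$.
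\end{proof}

Since $Z$ is closed, its components form a locally finite family. Fix a component $\Gamma\subset E$.

\begin{lem}\label{density}
Suppose that in some open set, $E$ coincides with a non-empty $n$-dimensional submanifold $M\subset\Gamma$. Then the limit
$$c_{\Gamma}=\lim_{r\to0}\frac{f_{\Gamma}(r)}{\omega_nr^n}$$
exists, is positive and finite, and $\mu=c_{\Gamma}\H^n$ on $M$.
\end{lem}

\begin{proof}
For $\varphi\in C_0(M)$ and small $r$, the Fubini theorem gives
$$\frac{f_{\Gamma}(r)}{\omega_nr^n}\int_M\varphi\,d\H^n=\int_M\Bigl[\frac1{\omega_nr^n}\int_{M\cap B(y,r)}\varphi\,d\H^n\Bigr]d\mu(y).$$
The right side tends to $\int\varphi\,d\mu$ as $r\to0$, and all the claims follow.
\end{proof}

Such an open set exists. Indeed, locally $\Gamma$ is a finite union of submanifolds, so one of them is dense in a non-empty relatively open subset of $\Gamma$. An embedded submanifold is open in its closure, so it contains such a subset. Let $n$ be its dimension. By Lemmas \ref{components} and \ref{density},
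\begin{equation}\label{everywhere}
\mu(B(x,r))\sim c_{\Gamma}\omega_nr^n\quad\text{as }r\to0,\quad\text{at \textit{every} point }x\in\Gamma.
\end{equation}

\begin{lem}\label{smooth}
The set $\Gamma$ is an $n$-dimensional real analytic submanifold, and $\mu=c_{\Gamma}\H^n$ on $\Gamma$.
\end{lem}

\begin{proof}
Fix $x\in\Gamma$. Differentiating under the integral sign, we find that
$$D_x^2G(x,t)=\frac{G(x,t)}t\,(S_t-I),$$
where
$$S_t=\frac1{tG(x,t)}\int_{\R^d}(y-x)\otimes(y-x)\,e^{-|x-y|^2/2t}\,d\mu(y).$$
The matrix $S_t$ is positive semi-definite. By (\ref{everywhere}) and Lemma \ref{growth}, $\tr S_t\to n$ as $t\to0$.

Fix $t$ with $\tr S_t<n+1$. Then $1$ is an eigenvalue of $S_t$ of multiplicity at most $n$, so $D_x^2G(x,t)$ has rank at least $d-n$. Choose $d-n$ components of $\nabla_xG(\cdot,t)$ whose differentials at $x$ are independent. In a small neighbourhood of $x$, their common zero set is a connected $n$-dimensional analytic submanifold $M$. In this neighbourhood $M$ contains $Z$, and $Z=\Gamma$.

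By (\ref{everywhere}), $\mu(A)\leq C\H^n(A)$ for Borel sets $A\subset\Gamma$ (see \cite[Theorem 6.9]{Mat2}). Since $\mu(\Gamma\cap M)>0$, the analytic function $F|_M$ vanishes on a set of positive $\H^n$ measure. It therefore vanishes on all of $M$, and $\Gamma=M$ near $x$. The last claim follows from Lemma \ref{density}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
Only the curvature statements remain, and we may assume that $n\geq1$. Near $x\in\Gamma$, write $\Gamma$ as a graph over its tangent plane,
$$y=x+u+\tfrac12\II(u,u)+O(|u|^3),\qquad u\in T_x\Gamma,$$
where the last two terms are normal to $T_x\Gamma$. Then
$$|y-x|^2=|u|^2+\tfrac14|\II(u,u)|^2+O(|u|^5),$$
and the volume element is $1+\frac12|\II(u,\cdot)|^2+O(|u|^3)$. If $u$ is Gaussian with covariance $tI$, then the means of $\II(u,u)$, $|\II(u,\cdot)|^2$ and $|\II(u,u)|^2$ are $tH$, $t|\II|^2$ and $t^2(|H|^2+2|\II|^2)$ respectively. The part of $\mu$ outside a fixed neighbourhood of $x$ contributes $O(e^{-c/t})$ to the Gaussian integrals.

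Consequently, as $t\to0$, the normal component of $t\nabla_xG(x,t)$ equals
$$c_{\Gamma}(2\pi t)^{n/2}\bigl[\tfrac t2H+O(t^{3/2})\bigr],$$
so $H=0$. Moreover,
\begin{equation}\label{expand}
G(x,t)=c_{\Gamma}(2\pi t)^{n/2}\Bigl[1+\frac t8\bigl(2|\II|^2-|H|^2\bigr)+O(t^{3/2})\Bigr].
\end{equation}
The left side does not depend on $x\in\Gamma$. Hence $|\II|^2$ is constant on $\Gamma$, and so is the scalar curvature.
\end{proof}

\section{Leaves of small dimension}\label{lowsec}

A leaf is closed, connected and without boundary. So a leaf on which $\II=0$ is an entire affine subspace. We call such a leaf \textit{flat}.

\begin{lem}\label{parallel}
If every leaf is flat, then $\mu$ splits.
\end{lem}

\begin{proof}
Let $\Gamma_i$ be the leaves, $n_i$ their dimensions, and $d_i(x)=\dist(x,\Gamma_i)$. For $x$ on a fixed leaf $\Gamma$,
$$f_{\Gamma}(r)=\sum_{i:\,d_i(x)<r}c_{\Gamma_i}\,\omega_{n_i}\bigl(r^2-d_i(x)^2\bigr)^{n_i/2},$$
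and the sum has finitely many terms for bounded $r$.

Let $r_0>0$. The terms with $d_i(x)\neq r_0$ are analytic near $r_0$. Those with $d_i(x)=r_0$ vanish to the left of $r_0$ and are positive to the right of it. So the positive numbers among the $d_i(x)$ are exactly the points at which $f_{\Gamma}$ is not analytic. These form a countable set that does not depend on $x$.

Each continuous function $d_i$ is therefore constant on $\Gamma$, which means that the direction space of $\Gamma$ is contained in that of $\Gamma_i$. Since both leaves were arbitrary, all leaves are translates of one subspace $V$. Thus $\mu=m_V\times\nu$, where $\nu$ has discrete support. The Gaussian potential of $\mu$ is $(2\pi t)^{\dim V/2}$ times that of $\nu$, so $\nu$ is symmetric.
\end{proof}

\begin{lem}\label{surface}
A leaf of dimension at most $2$ is flat.
\end{lem}

\begin{proof}
For curves, $\II=H=0$. A two-dimensional leaf has constant Gauss curvature $-\frac12|\II|^2$. Suppose that this number is negative. Then near any point there is a conformal parametrization $X(z)$, with $z$ near $0\in\mathbb{C}$, in which the metric is a constant multiple of $(1-|z|^2)^{-2}|dz|^2$.

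The map $X$ is harmonic, so $\partial_zX=\sum_{j\geq0}v_jz^j$ is holomorphic, with $v_j\in\mathbb{C}^d$. For some $b>0$,
$$\sum_{j,l\geq0}(v_j\cdot\overline{v_l})\,z^j\bar z^l=|\partial_zX|^2=\frac b{(1-|z|^2)^2}=b\sum_{j\geq0}(j+1)z^j\bar z^j.$$
So the $v_j$ form an infinite family of non-zero orthogonal vectors in $\mathbb{C}^d$, which is impossible.
\end{proof}

\begin{lem}\label{line}
If some leaf is a point or a line, then every leaf has dimension at most $1$.
\end{lem}

\begin{proof}
Let $L$ be the given leaf, let $\Gamma$ be another one, and put $\rho(x)=\dist(x,L)$. For $x\in\Gamma$ and $r>\rho(x)$,
$$f_{\Gamma}(r)-f_{\Gamma}(\rho(x))\geq\mu(L\cap B(x,r)).$$
The right side is $c_L$ if $L$ is a point, and is $2c_L\sqrt{r^2-\rho(x)^2}$ if $L$ is a line. In both cases the right derivative of $f_{\Gamma}$ at $\rho(x)$ is infinite. A monotone function has a finite derivative almost everywhere, so the interval $\rho(\Gamma)$ has zero length. That is, $\rho$ is constant on $\Gamma$.

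Let $\Pi$ be the orthogonal projection onto the orthogonal complement of the direction space of $L$, and let $e_1,\dots,e_n$ be an orthonormal basis of $T_x\Gamma$. As $\Gamma$ is minimal,
$$0=\Delta_{\Gamma}\rho^2=2\sum_{i=1}^n|\Pi e_i|^2.$$
Hence $n\leq\dim L$.
\end{proof}

\section{The Boundary Layer Lemma}\label{hypsec}

Throughout this section, $d\geq2$ and $\Gamma$ is a leaf of dimension $d-1$. Fix $x_0\in\Gamma$ and a unit normal field $N$ near $x_0$. Write the nearby points as $x+\rho N(x)$ with $x\in\Gamma$, so that $\rho$ is the signed distance to $\Gamma$. Choose $\delta\in(0,\frac14)$ so small that these coordinates are smooth in $B(x_0,2\delta)$ and this ball meets no other leaf. Put $\Omega=B(x_0,\delta)\cap\{\rho>0\}$.

We first show that symmetry produces a family of solutions with constant Cauchy data.

\begin{lem}\label{cauchy}
For every $\kap\geq1$ there is a function $w_{\kap}$, continuous on $\overline{\Omega}$ and $C^1$ up to $\Gamma\cap B(x_0,\delta)$, such that
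\begin{equation}\label{overdet}
\Delta w_{\kap}=\kap^2w_{\kap}\ \text{ and }\ 0\leq w_{\kap}\leq C\kap\ \text{ in }\Omega,
\end{equation}
and such that $w_{\kap}=1$ and $\partial_{\rho}w_{\kap}$ is constant on $\Gamma\cap B(x_0,\delta)$.
\end{lem}

\begin{proof}
Let
$$\Phi_{\kap}(x)=\int_0^{\infty}e^{-\kap^2t}(4\pi t)^{-d/2}e^{-|x|^2/4t}\,dt=\kap^{d-2}\Phi_1(\kap x)$$
be the fundamental solution of $\kap^2-\Delta$, and put $U_{\kap}=\Phi_{\kap}*\mu$. The integral converges at infinity by Lemma \ref{growth}. Near $\overline{\Omega}$, the function $U_{\kap}$ is the sum of a smooth function and a single layer potential with constant density $c_{\Gamma}$. It solves $\Delta U_{\kap}=\kap^2U_{\kap}$ in $\Omega$, and $0\leq U_{\kap}\leq U_1\leq C$ there.

Since $\Phi_{\kap}$ is radial, Lemma \ref{components} shows that $U_{\kap}$ equals a constant $u_{\kap}$ on $\Gamma$. Moreover,
$$u_{\kap}\geq c\,\kap^{d-2}f_{\Gamma}(1/\kap)\geq c/\kap.$$
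By the classical jump relation for the single layer potential, the normal derivative from the side of $\Omega$ at a point $x\in\Gamma$ is
$$\partial_{\rho}U_{\kap}(x)=-\frac{c_{\Gamma}}2+\int_{\R^d}N(x)\cdot\nabla\Phi_{\kap}(x-y)\,d\mu(y).$$
This integral converges absolutely, because $N(x)\cdot(x-y)=O(|x-y|^2)$ for $y\in\Gamma$ near $x$. Its part over $\{|y-x|>\eps\}$ vanishes for every $\eps>0$ by (\ref{radial}). So the integral is zero, and $w_{\kap}=U_{\kap}/u_{\kap}$ has the required properties.
\end{proof}

\begin{lem}[The Boundary Layer Lemma]\label{layer}
The principal curvatures of $\Gamma$ are constant near $x_0$.
\end{lem}

Here is the idea. For large $\kap$, the function $w_{\kap}$ lives in a layer of width $1/\kap$. Suppose that the mean curvatures of the parallel hypersurfaces first depend on $x$ at the order $\rho^j$. Then the normal derivative of $w_{\kap}$ must depend on $x$ at the order $\kap^{-j}$, which Lemma \ref{cauchy} forbids.

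\begin{proof}
Let $A(x)$ be the shape operator with respect to $N$, with eigenvalues $k_i(x)$. Then
$$\Delta\rho=-\sum_i\frac{k_i(x)}{1-\rho k_i(x)}=-\sum_{l\geq0}\rho^l\tr A(x)^{l+1}.$$
It suffices to prove that $\tr A^l$ is constant near $x_0$ for $l=1,\dots,d-1$. Suppose that this is known for $l\leq j$, where $j\geq0$, and put $a(x)=\tr A(x)^{j+1}$. After decreasing $\delta$ if necessary, we have in $\Omega$
\begin{equation}\label{laprho}
\Delta\rho=\eta(\rho)-a(x)\rho^j+O(\rho^{j+1}),
\end{equation}
where $\eta$ is a polynomial that does not depend on $x$. In what follows, constants do not depend on $\kap$, and $\kap$ is large.

\smallskip
\textit{The one-dimensional profile.} Let $g=g_{\kap}$ solve
$$g''+\eta g'=\kap^2g\ \text{ on }[0,2\delta],\qquad g(0)=1,\quad g(2\delta)=0.$$
The function $e^{-\kap\rho/2}$ is a supersolution, so $0\leq g\leq e^{-\kap\rho/2}$. In the variable $\sigma=\kap\rho$ the equation has bounded coefficients. Hence $|g'|\leq C\kap e^{-\kap\rho/2}$ on $[0,\delta]$. Any limit of the functions $g_{\kap}(\sigma/\kap)$ is a bounded solution of $y''=y$ with $y(0)=1$. So these functions converge to $e^{-\sigma}$ in $C^1_{\operatorname{loc}}([0,\infty))$.

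\smallskip
\textit{The size of the correction.} Put
$$z_{\kap}=\kap^{j+1}\bigl(w_{\kap}-g(\rho)\bigr).$$
Then $z_{\kap}=0$ on $\Gamma$, and $|z_{\kap}|\leq C\kap^{j+2}$ in $\Omega$ by (\ref{overdet}). From (\ref{laprho}) we get
\begin{equation}\label{zeq}
(\Delta-\kap^2)z_{\kap}=\kap^{j+1}\bigl(a(x)\rho^j+O(\rho^{j+1})\bigr)g'(\rho).
\end{equation}
The right side is at most $C\kap^2(\kap\rho)^je^{-\kap\rho/2}\leq C\kap^2$ in absolute value.

Since $\delta<\frac14$, the function $b(X)=e^{\kap(|X-x_0|^2-\delta^2)}$ satisfies $\Delta b\leq\kap^2b$ in $B(x_0,\delta)$ when $\kap\geq4d$. It equals $1$ on the boundary of this ball. The maximum principle therefore gives $|z_{\kap}|\leq C+C\kap^{j+2}b$ in $\Omega$. In particular,
$$|z_{\kap}|\leq C\quad\text{in }\Omega\cap B(x_0,\delta/2).$$

\smallskip
\textit{The limit.} Fix $x\in\Gamma\cap B(x_0,\delta/4)$, and consider the functions $Y\mapsto z_{\kap}(x+Y/\kap)$. Their domains converge smoothly to the half-space $\{\sigma>0\}$, where $\sigma=Y\cdot N(x)$. They are uniformly bounded, have uniformly bounded Laplacians, and vanish on the rescaled copies of $\Gamma$. By the $C^{1,\alpha}$ estimates up to the boundary, every sequence $\kap\to\infty$ has a subsequence along which they converge, with their gradients, locally uniformly up to the boundary. By (\ref{zeq}), the limit $z$ is a bounded solution of
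$$\Delta z-z=-a(x)\sigma^je^{-\sigma}\ \text{ in }\{\sigma>0\},\qquad z=0\ \text{ on }\{\sigma=0\}.$$
A bounded solution of this problem is unique, so $z$ is a function of $\sigma$ alone. Multiplying the equation by $e^{-\sigma}$ and integrating, we get
$$z'(0)=a(x)\int_0^{\infty}\sigma^je^{-2\sigma}\,d\sigma=\frac{j!}{2^{j+1}}\,a(x).$$
In terms of $w_{\kap}$, this says that
$$\lim_{\kap\to\infty}\kap^j\bigl(\partial_{\rho}w_{\kap}(x)-g_{\kap}'(0)\bigr)=\frac{j!}{2^{j+1}}\,a(x).$$
By Lemma \ref{cauchy}, the left side does not depend on $x$. So $a$ is constant near $x_0$, and the induction is complete.
\end{proof}

We now use the theorem of Levi-Civita and Segre (see \cite[Section 3.1]{CR}): \textit{a connected hypersurface of $\R^d$ with constant principal curvatures is an open subset of a hyperplane, of a round sphere, or of a cylinder $\mathbb{S}^m(r)\times\R^{d-1-m}$ with $m\geq1$.} Of these, only the hyperplane is minimal. Since $x_0$ was arbitrary, $\Gamma$ is a hyperplane.

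\begin{lem}\label{hyperplane}
If some leaf is a hyperplane, then every leaf is a hyperplane parallel to it.
\end{lem}

\begin{proof}
Write $y=(y',y_d)$, and suppose that the given leaf is $\{y_d=0\}$. For $t>0$ and $i\in\{0,1\}$, let $\sigma_{t,i}$ be the image of the signed measure $y_d^ie^{-y_d^2/2t}\,d\mu(y)$ under the map $y\mapsto y'$. By Lemma \ref{growth}, it is a tempered distribution.

On the given leaf, $G(\cdot,t)$ is constant and $\partial_dG(\cdot,t)=0$. So the convolution of $\sigma_{t,i}$ with $e^{-|\cdot|^2/2t}$ is constant for both values of $i$. The Fourier transform of a Gaussian has no zeros, and it follows that $\sigma_{t,i}$ is translation invariant.

Fix $\varphi\in C_0(\R^{d-1})$ and $h\in\R^{d-1}$. Let $\lambda$ be the image of the signed measure $[\varphi(y')-\varphi(y'+h)]\,d\mu(y)$ under the map $y\mapsto y_d$. We have shown that
$$\int_{\R}e^{-\tau^2/2t}\,d\lambda(\tau)=\int_{\R}\tau e^{-\tau^2/2t}\,d\lambda(\tau)=0\quad\text{for all }t>0.$$
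By the uniqueness theorem for the Laplace transform, both the even and the odd part of $\lambda$ vanish. So $\mu$ is invariant under translations parallel to the given leaf, and hence so is every leaf. A leaf is a connected submanifold different from $\R^d$, so it is a single parallel hyperplane.
\end{proof}

\section{The classification}

\begin{proof}[Proof of Theorem \ref{split}]
Case (i) follows from Lemmas \ref{surface} and \ref{parallel}. In case (ii), the given leaf is a point or a line by Lemma \ref{surface}, and Lemma \ref{line} reduces the matter to (i).

In case (iii), a leaf of dimension $d$ is both open and closed, so it is $\R^d$ and $\mu$ is a multiple of the Lebesgue measure. A leaf of dimension $d-1$ is covered by (ii) if $d=1$. If $d\geq2$, it is a hyperplane by Lemma \ref{layer} and the remark after it, and we conclude with Lemmas \ref{hyperplane} and \ref{parallel}.
\end{proof}

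\begin{proof}[Proof of Theorem \ref{class}]
If $d\leq4$, then either all leaves have dimension at most $2$, or some leaf has dimension at least $3\geq d-1$. In both cases Theorem \ref{split} applies.

Under the growth assumption, Lemma \ref{span} shows that $E$ lies in an affine subspace of dimension at most $4$. The measure $\mu$ is symmetric as a measure in this subspace. It therefore splits there, and so it splits in $\R^d$.
\end{proof}

Finally, Theorem \ref{structure} and Lemma \ref{parallel} locate what is left of the problem for $d\geq5$. A symmetric measure that does not split must have a leaf that is a properly embedded minimal submanifold of polynomial volume growth and constant negative scalar curvature. The dimension of that leaf is at least $3$, and its codimension is at least $2$.

\end{document}
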